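# On which backgrounds can a four-dimensional gravity be Einsteinian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the four-dimensional vacuum backgrounds on which a metric theory of gravity can have second-order linearized equations with a nondegenerate graviton cone. The Lagrangian may contain any number of covariant derivatives of the Riemann tensor and need not be polynomial. The hypothesis is imposed on one solution only. That solution must be an Einstein space or belong to an explicit family of C-metric type, governed by a quadratic polynomial plus a logarithm. For polynomial Lagrangians the only non-Einstein possibility is a product of two surfaces of constant curvature, and we show that it occurs. In particular, no polynomial theory can correct a Schwarzschild or Kerr black hole away from an Einstein metric and keep Einsteinian perturbations around it.

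## 1 Introduction

Lovelock's theorem singles out General Relativity (GR) among four-dimensional metric theories by requiring second-order field equations on *every* metric [1]. Much weaker versions of this requirement leave room for other theories. Einsteinian cubic gravity [2] and the generalized quasi-topological gravities [3] have second-order linearized equations around maximally symmetric spacetimes, and they also have black holes different from those of GR.

Edelstein, Rivadulla Sánchez and Vázquez Rodríguez asked whether this remains possible when covariant derivatives of the Riemann tensor enter the Lagrangian [4]. They found that the six-derivative terms of this kind produce ghosts on maximally symmetric vacua. They also argued for a no-go result at any finite order, leaving aside tuned combinations that they regarded as unnatural. Aguilar-Gutierrez, Bueno, Cano, Hennigar and Llorens then constructed counterexamples with eight and ten derivatives [5]. The latter correct the Schwarzschild solution and keep the spectrum of GR in the vacuum. Maximally symmetric backgrounds therefore cannot support a general no-go theorem.

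On less symmetric backgrounds, obstructions are known for particular classes of theories. Einsteinian cubic gravity has pathological extra modes around anisotropic cosmologies and black holes [6, 7]. Pastor-Marcos has shown that the polynomials in the Riemann tensor with second-order equations on generic Bianchi I metrics reduce there to Lovelock densities [8]. His analysis leaves covariant derivatives aside. Non-polynomial Lagrangians, with and without covariant derivatives, can have second-order equations in spherical symmetry and regular black hole solutions [9]. One may hope that a suitable choice among them would make all the perturbations of such a black hole second order.

There is also the classical result that a massless spin-two field with the Fierz–Pauli kinetic term requires an Einstein background; see Deser and Henneaux [10]. It does not answer the question, because higher-derivative couplings modify the kinetic term itself.

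In this paper we treat all these Lagrangians at once. We call a theory *Einsteinian on a solution* if its linearized equations around that solution are of second order and have a nondegenerate characteristic cone. Section 2.3 makes this precise. To state the result, let

$$F(z)=c_2z^2+c_1z+c_0\ln|z|,\qquad c_0\neq0 .\tag{1.1}$$

We call a metric *exceptional* if it has the form

$$g=\frac{g_1+g_2}{(x-y)^2},\qquad xy\neq0,\quad x\neq y,\tag{1.2}$$

where the two-dimensional metrics $g_1$ (Lorentzian) and $g_2$ (Riemannian) are as follows.

- Either $g_1=-P\,dv^2+2\,dv\,dy$ with $P=F(y)+\text{const}$, or $y$ is a constant with $F'(y)=0$ and $g_1$ has constant curvature $-F''(y)/2$.
- Either $g_2=dx^2/Q+Q\,d\phi^2$ with $Q=-F(x)+\text{const}$, or $x$ is a constant with $F'(x)=0$ and $g_2$ has constant curvature $F''(x)/2$.

When $x$ and $y$ are both constant, these are the products of two surfaces with constant, nonzero and unequal curvatures.

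**Theorem.** *Let a four-dimensional metric theory be Einsteinian on a vacuum solution $g$.*

1. *Near each point of a dense open set, $g$ is either Einstein or exceptional.*
2. *Where $g$ is Einstein and its Weyl tensor is not of type N or O, the linearized equations are a constant multiple of those of GR.*
3. *If the Lagrangian is polynomial in the Riemann tensor and its covariant derivatives, the only exceptional metrics that can occur are the products.*

*Conversely, every exceptional metric carries a gauge-invariant, self-adjoint, nondegenerate second-order operator. Every exceptional product is a solution of a polynomial theory that is Einsteinian on it.*

Section 2 reduces the linearized equations to a single symmetric tensor. Section 3 solves the resulting algebraic condition on the curvature, and Section 4 integrates the remaining equations. Section 5 treats polynomial theories and gives an order-by-order version for effective field theory.

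## 2 Derivation of the linearized equations

Consider the action

$$S=\int d^4x\sqrt{|g|}\;\mathcal L\big(g_{ab},R_{abcd},\nabla_eR_{abcd},\dots,\nabla^kR_{abcd}\big).\tag{2.1}$$

The scalar $\mathcal L$ may contain the Levi-Civita tensor. It only has to be smooth near the values that its arguments take on the background. All our considerations are local.

Let $g$ solve the field equations $\mathcal E^{ab}=0$, and let $\mathcal Oh=\delta\mathcal E$ be their linearization under $\delta g_{ab}=h_{ab}$. Diffeomorphism invariance gives

$$\mathcal O\big(\nabla_{(a}\xi_{b)}\big)=0,\qquad \nabla_a(\mathcal Oh)^{ab}=0 .\tag{2.2}$$

We assume from now on that $\mathcal O$ has order at most two.

We will repeatedly use the following fact. At any point, one can choose $\xi$ with $\xi_a=0=\nabla_{[a}\xi_{b]}$ so that $h_{ab}=2\nabla_{(a}\xi_{b)}$ and $\nabla_ch_{ab}$ take arbitrary values. This is the same statement as the existence of locally inertial coordinates. In particular, *a gauge-invariant operator of order at most one vanishes*.

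### 2.1 The two-derivative terms

The form of the principal symbol is known, and was given for general second-order theories by Reall [11]. We include a short derivation.

Evaluate the symbol at momentum $k$ on the polarization $v_av_b$, and contract the result with $u_au_b$. This gives a polynomial $s(k,u,v)$ of degree two in each argument. By (2.2) it is invariant under $u\to u+tk$ and under $v\to v+tk$.

For the $SL(2)$ acting on the pair $(k,u)$, the polynomial $s$ is thus a highest-weight vector of weight zero, so it is invariant. The same holds for the pair $(k,v)$, and the two groups generate $SL(3)$. By the first fundamental theorem of invariant theory [12], $s$ is a quadratic form in $k\wedge u\wedge v$.

It follows that there is a unique symmetric tensor $A_{ab}$ such that $\mathcal Oh$ has the same two-derivative terms as $T_A(\delta R)$, where

$$T_A(R)^{ab}:=\tfrac14\,A_{cd}\,\epsilon^{acmn}\epsilon^{bdpq}R_{mnpq}.\tag{2.3}$$

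In GR, $A_{ab}$ is a constant multiple of $g_{ab}$.

### 2.2 The lower-derivative terms

Define the variation of the curvature components in an orthonormal frame,

$$\hat\delta R_{abcd}:=\delta R_{abcd}-\tfrac12\big(h_a{}^eR_{ebcd}+h_b{}^eR_{aecd}+h_c{}^eR_{abed}+h_d{}^eR_{abce}\big).$$

For $h_{ab}=2\nabla_{(a}\xi_{b)}$ we have

$$\hat\delta R=\xi^e\nabla_eR+\Theta\cdot R,\qquad \Theta_{ab}=\nabla_{[a}\xi_{b]},\tag{2.4}$$

where $\Theta\cdot$ is the action of the Lorentz generator $\Theta$ on all four indices.

The operator $\mathcal Oh-T_A(\hat\delta R)$ has order at most one. By (2.2) and (2.4), it vanishes at a point on every pure-gauge mode with $\xi=\Theta=0$ there. Such modes have arbitrary $h$ and $\nabla h$, so

$$\mathcal Oh=T_A(\hat\delta R).\tag{2.5}$$

Allowing arbitrary $\xi$ and $\Theta$, we then find

$$T_A(\Theta\cdot R)=0\quad\text{for all }\Theta,\tag{2.6}$$

$$T_A(\nabla_eR)=0 .\tag{2.7}$$

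We next impose conservation. By the linearized Bianchi identity, the term in $\nabla_a(\mathcal Oh)^{ab}$ in which the derivative acts on $\hat\delta R$ has order at most one in $h$. The two-derivative terms must therefore cancel by themselves:

$$B_d{}^{mn}k_mv_n\,\epsilon^{bdpq}k_pv_q=0\quad\text{for all }k,v,\qquad B_d{}^{mn}:=\epsilon^{acmn}\nabla_aA_{cd}.$$

This says that $B(k\wedge v)$ lies in the span of $k$ and $v$. Testing it on $e_i\wedge e_j$ and $e_i\wedge(e_j+e_l)$ for a basis $e_i$ gives $B_d{}^{mn}=t^m\delta^n_d-t^n\delta^m_d$ for some vector $t$. The trace of $B$ vanishes because $A$ is symmetric, so $t=0$. Thus $A$ is a Codazzi tensor:

$$\nabla_{[a}A_{b]c}=0 .\tag{2.8}$$

Conditions (2.6)–(2.8) are also sufficient at the linear level. If they hold, the operator (2.5) is gauge invariant. Its divergence is gauge invariant and of order at most one, so it vanishes. The adjoint operator is then gauge invariant too. It has the same principal symbol as (2.5), and so the two operators coincide.

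### 2.3 The graviton cone

Suppose that $A$ is invertible, and put $X:=A^{-1}$. Expanding the product of Levi-Civita tensors in (2.3) shows that $T_A(R)$ is $\pm\det A$ times the Einstein tensor of $R_{abcd}$, computed with $A_{ab}$ in place of the metric. Hence

$$T_A(R)=0\iff X^{ac}R_{abcd}=0 .\tag{2.9}$$

The principal symbol is that of the linearized Einstein equations for the metric $A_{ab}$, with two polarizations on the cone $X^{ab}k_ak_b=0$.

In general, the symbol modulo gauge degenerates when the restriction of $A$ to the hyperplane annihilated by $k$ does, that is, when $\operatorname{cof}(A)^{ab}k_ak_b=0$. If $\det A=0$, this locus is a plane or the whole space, and there is no graviton cone.

Accordingly, the theory is **Einsteinian on $g$** if $\mathcal O$ has order two and $\det A\neq0$.

## 3 Curvature of an Einsteinian background

We now solve (2.6) at a point, treating two-index tensors as matrices. For an algebraic curvature tensor $R$ and symmetric $U,B,C$, define

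$$\rho_R(U)_{bd}:=U^{ac}R_{abcd},\qquad (B\wedge C)_{abcd}:=\tfrac12\big(B_{ac}C_{bd}+C_{ac}B_{bd}-B_{ad}C_{bc}-C_{ad}B_{bc}\big).$$

Then $\rho_R(1)=\mathrm{Ric}(R)$, and $g\wedge g$ has unit constant curvature. Lorentz covariance gives

$$[\Theta,\rho_R(X)]=\rho_{\Theta\cdot R}(X)+\rho_R([\Theta,X]).$$

Using (2.9), condition (2.6) becomes

$$\rho_R([\Theta,X])=[\Theta,S]\quad\text{for all }\Theta,\tag{3.1}$$

with $S=\rho_R(X)$.

### 3.1 Decomposition of the curvature

Equation (3.1) resembles the identity that defines sectional operators, and we borrow their polynomial solution [13]. For $p(z)=\sum_mp_mz^m$, set

$$R_p:=-\sum_mp_m\sum_{i+j=m-1}X^i\wedge X^j .$$

Its contractions are

$$\rho_{R_p}(U)=\sum_mp_m\sum_{i+j=m-1}\big(X^iUX^j-\operatorname{tr}(UX^i)X^j\big).\tag{3.2}$$

For $U=[\Theta,X]$ the traces vanish, and the right-hand side equals $[\Theta,p(X)]$.

Let $n$ be the degree of the minimal polynomial $\mu$ of $X$, and let $E_\nu=\ker(X-\nu)$ be its complexified eigenspaces. In Appendix A we prove that (3.1), for any symmetric $X$ and $S$, implies

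$$S=p(X),\quad \deg p<n,\qquad R=R_p+\sum_\nu R_\nu .\tag{3.3}$$

Here $R_\nu$ is an algebraic curvature tensor with all four indices in $E_\nu$. In particular, $R_\nu=0$ if $\dim E_\nu=1$. The proof covers non-diagonalizable $X$.

We now impose $S=\rho_R(X)$. Since $\rho_{R_\nu}(X)=\nu\,\mathrm{Ric}(R_\nu)$, we obtain

$$q(X)=\sum_\nu\nu\,\mathrm{Ric}(R_\nu),\tag{3.4}$$

where

$$q(z):=p(z)-\sum_mp_m\Big(mz^m-\sum_{i+j=m-1}\operatorname{tr}(X^{i+1})z^j\Big).$$

Suppose that $m:=\deg p\geq2$. Then $q$ has degree $m$, with leading coefficient $(1-m)p_m$. Since $m<n$, there are two cases.

*Case $n=4$.* All eigenspaces are one-dimensional, so (3.4) gives $q(X)=0$. This is impossible because $m<n$.

*Case $n=3$, $m=2$.* The characteristic polynomial is $(z-\nu_0)\mu(z)$, where $\nu_0$ is the only eigenvalue with $\dim E_{\nu_0}>1$. By (3.4), $(X-\nu_0)q(X)=0$, so $\mu$ is proportional to $(z-\nu_0)q$. Moreover,

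$$q(z)=-p_2\big(z^2-z\operatorname{tr}X\big)+\text{const},$$

so the roots of $q$ add up to $\operatorname{tr}X$. Summing the roots of the characteristic polynomial gives $\operatorname{tr}X=2\nu_0+\operatorname{tr}X$. Hence $\nu_0=0$, which contradicts the invertibility of $X$.

Therefore $\deg p\le1$ and $q$ is a constant $q_0$. Writing $\sigma=-p_1$, we have

$$R=\sigma\,g\wedge g+\sum_\nu R_\nu,\qquad \sum_\nu\nu\,\mathrm{Ric}(R_\nu)=q_0\,1 .\tag{3.5}$$

### 3.2 The Einstein branch

If $q_0=0$, each $R_\nu$ is Ricci-flat, because the terms of the sum have their images in different eigenspaces. The curvature is then Einstein, with Weyl tensor $\sum_\nu R_\nu$.

Suppose in addition that $X$ is not a multiple of the identity. Then $R_\nu$ is a Weyl tensor annihilated by all vectors in $E_\nu^\perp\neq0$. A nonzero four-dimensional Weyl tensor can be annihilated by a nonzero vector only if that vector is null, and it is then of type N [14]. So $R_\nu\ne0$ requires $\dim E_\nu=3$, which can hold for at most one $\nu$. The Weyl tensor is therefore of type N or O.

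If instead $X$ is a multiple of the identity, (3.5) again says that the curvature is Einstein. On an open set where this holds, (2.8) makes the multiple constant. Then (2.5) is a constant times the linearized Einstein operator, with the cosmological constant of the background.

### 3.3 The non-Einstein branch

It remains to consider $q_0\neq0$ with $X$ not a multiple of the identity. By (3.5), the eigenspaces of dimension at least two must span the tangent space. So $X$ is diagonalizable with two double eigenvalues. They are real, since non-real eigenvalues are simple in Lorentzian signature.

Let $\Pi_1$ and $\Pi_2$ project onto the Lorentzian eigenplane $E_1$ and the spacelike eigenplane $E_2$. Then

$$A=x\,\Pi_1+y\,\Pi_2,\qquad R=\sigma\,g\wedge g+\kappa_1\,\Pi_1\wedge\Pi_1+\kappa_2\,\Pi_2\wedge\Pi_2,\qquad y\kappa_1=x\kappa_2\neq0,\tag{3.6}$$

with $xy\neq0$ and $x\ne y$. The Ricci eigenvalues differ by $\kappa_1-\kappa_2\neq0$, so this curvature is never Einstein. Together with Section 3.2, this proves part 2 of the theorem. Conversely, (3.6) implies (2.6).

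## 4 The exceptional backgrounds

### 4.1 Integration of the Codazzi equation

We work on the open set where $g$ is not Einstein, so that (3.6) holds with smooth coefficients. The first step is standard for Codazzi tensors with two eigenvalues [15].

For vector fields $u,w$ in $E_1$, equation (2.8) reads

$$u(x)\,w-w(x)\,u+(x-A)[u,w]=0 .$$

Thus $x$ is constant along $E_1$, and $E_1$ is integrable. Likewise $y$ is constant along $E_2$, and $E_2$ is integrable.

Choose adapted coordinates, with indices $I,J$ along $E_1$ and $i,j$ along $E_2$, and put $\Omega:=x-y$. The mixed components of (2.8) give

$$\nabla_i\partial_I=\Omega^{-1}\big(\partial_Iy\,\partial_i-\partial_ix\,\partial_I\big).$$

This is equivalent to $\partial_i(\Omega^2g_{IJ})=0=\partial_I(\Omega^2g_{ij})$. Hence $g=\Omega^{-2}(g_1+g_2)$, where $y$ is a function on the first factor and $x$ is a function on the second. Conversely, any such data satisfy (2.8).

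Let $k_1$ and $k_2$ be the Gaussian curvatures of the factors, and let bars refer to $g_1+g_2$. In orthonormal frames,

$$R=\Omega^2\bar R+2\Omega\,(\bar\nabla\bar\nabla\Omega)\wedge1-|\bar\nabla\Omega|^2\,1\wedge1 .$$

The mixed components have the form required by (3.6) if and only if both Hessians are pure trace:

$$\bar\nabla\bar\nabla y=\beta\,g_1,\qquad\bar\nabla\bar\nabla x=\alpha\,g_2 .\tag{4.1}$$

In that case

$$\sigma=\Omega(\alpha-\beta)-|\bar\nabla\Omega|^2,\qquad\kappa_1=\Omega(\Omega k_1-\alpha-\beta),\qquad\kappa_2=\Omega(\Omega k_2+\alpha+\beta).\tag{4.2}$$

The relation $y\kappa_1=x\kappa_2$ becomes

$$(x-y)(yk_1-xk_2)=(x+y)(\alpha+\beta).\tag{4.3}$$

Where $dy\neq0$, equation (4.1) implies that $|\bar\nabla y|^2$ is a function $P(y)$. Choose a null vector field $l$ of $g_1$ with $l(y)=1$. By (4.1) it is affinely geodesic, so in two dimensions its dual one-form is closed. Calling this one-form $dv$, we get

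$$g_1=-P\,dv^2+2\,dv\,dy,\qquad\beta=P'/2,\qquad k_1=-P''/2 .$$

This includes the case of a null gradient. Where $dx\neq0$, orthogonal coordinates similarly give $g_2=dx^2/Q+Q\,d\phi^2$, with $\alpha=Q'/2$ and $k_2=-Q''/2$.

On a dense open set, each of $x$ and $y$ is either locally constant or has nonzero gradient. We consider the possibilities in turn.

*Neither is constant.* Equation (4.3) reads

$$(x-y)(yP''-xQ'')+(x+y)(P'+Q')=0 .$$

Applying $\partial_x\partial_y$ gives $(yP')''+(xQ')''=0$. Therefore

$$P'=2c_2y+c_1+c_0/y,\qquad Q'=-\big(2c_2x+\tilde c_1+\tilde c_0/x\big).$$

Substituting back leaves $(x+y)(c_1-\tilde c_1)+2(c_0-\tilde c_0)=0$. So $P'=F'(y)$ and $Q'=-F'(x)$.

*Only $x$ is constant.* Now $\alpha=0$, and (4.3) forces $k_2$ to be constant. The equation becomes

$$y(x-y)P''+(x+y)P'+2k_2x(x-y)=0 ,$$

with general solution

$$P'=2k_2(y-x)+C(x-y)^2/y .\tag{4.4}$$

This equals $F'(y)$ for a function of the form (1.1) with $F'(x)=0$ and $F''(x)=2k_2$. The case in which only $y$ is constant follows by exchanging the factors.

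*Both are constant.* Then $yk_1=xk_2$, so both curvatures are constant. This corresponds to $F'(z)=2c_2(z-x)(z-y)/z$.

In every case, (4.2) gives

$$\kappa_1=\frac{c_0\,\Omega^3}{2xy^2},\qquad\kappa_2=\frac{c_0\,\Omega^3}{2x^2y},\qquad d\sigma=\frac{c_0\,\Omega^2}{2x^2y^2}\,(x\,dy-y\,dx).\tag{4.5}$$

The condition $\kappa_1\neq0$ is thus $c_0\neq0$. This proves part 1 of the theorem.

### 4.2 Consistency of the linearized equations

On an exceptional metric, $A=x\Pi_1+y\Pi_2$ satisfies (2.6) and (2.8) by construction. To check (2.7), differentiate (3.6). The derivatives of the projectors contribute a term $\Theta_e\cdot R$, which drops out by (2.6). Using (2.9), what remains is

$$d\kappa_1=-(1+2x/y)\,d\sigma,\qquad d\kappa_2=-(1+2y/x)\,d\sigma .$$

Both equations follow by differentiating (4.5). By Section 2.2, the operator (2.5) is then gauge invariant and self-adjoint. So no argument based only on the consistency of the linear equations can shorten the list of backgrounds.

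### 4.3 Black holes and cosmologies

By (3.6), an exceptional metric has vanishing Pontryagin density, and its Ricci tensor has two double eigenvalues. It follows that no theory is Einsteinian on a non-Einstein vacuum solution with nonzero Pontryagin density, such as a small deformation of a rotating Kerr black hole. The same holds for any vacuum FLRW solution that does not have constant curvature.

In spherical symmetry, $A$ is rotationally invariant, so $x$ is constant. Rescale $A$ to set $x=1$, and write $k_2=1/\ell^2$ and $y=1-\ell/r$. Apart from products, (4.4) leaves only the static metrics with area radius $r$ and

$$-g_{tt}=g^{rr}=1-\frac{\Lambda r^2}{3}+\frac{6Mr^2}{\ell^3}\left[\ln\Big|1-\frac{\ell}{r}\Big|+\frac{\ell}{r}+\frac{\ell^2}{2r^2}\right].\tag{4.6}$$

The limit $\ell\to0$ is Schwarzschild–(A)dS. The Hayward and Bardeen metrics are not of the form (4.6). No choice of covariant Lagrangian, polynomial or not, can therefore make them Einsteinian vacuum solutions.

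## 5 Spectrum of polynomial theories

### 5.1 Exclusion of the logarithmic metrics

Let $\mathcal L$ be polynomial. The tensor $A$ is a contraction of the coefficient of $\nabla_{(e}\nabla_{f)}h$ in $\mathcal O$. It is therefore a covariant polynomial in the curvature and its derivatives. On an exceptional background its traceless part is proportional to $\Omega$, while the non-constant part of the curvature is proportional to $\Omega^3$. We show that these two facts are incompatible.

Define

$$\Pi=\Pi_1-\Pi_2,\qquad\theta_1=dy/\Omega,\qquad\theta_2=dx/\Omega .$$

The one-forms have squared norms $P$ and $Q$. We set $P=0$ if $y$ is constant, and $Q=0$ if $x$ is constant.

Let $\mathcal K=\mathbb R[x^{\pm1},y^{\pm1},P,Q]$. Let $\mathcal T$ be the space of tensors built from $g,\epsilon,\Pi,\theta_1,\theta_2$ by products and contractions, with coefficients in $\mathcal K$.

The connection of $g$ differs from that of $g_1+g_2$ by terms linear in $d\Omega/\Omega=\theta_2-\theta_1$. Together with (4.1), this shows that $\nabla$ preserves both $\mathcal T$ and $\Omega^3\mathcal T$. By (4.2) and (4.5), $\sigma\in\mathcal K$, while $R-\sigma\,g\wedge g$ and $d\sigma$ belong to $\Omega^3\mathcal T$.

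Consequently, $A$ is a multiple of $g$ plus an element of $\Omega^3\mathcal T$. Contracting with $\Pi$ gives

$$2\Omega=\Omega^3J\tag{5.1}$$

for some scalar $J\in\mathcal T$. Scalars odd in $\epsilon$ vanish, because a reflection of $E_2$ fixing $\theta_2$ preserves all the other generators. Hence $J\in\mathcal K$, and (5.1) says that $x-y$ is invertible in $\mathcal K$.

Since $c_0\neq0$, the non-constant members of $\{x,y,P,Q\}$ are algebraically independent: $P$ and $Q$ contain $\ln|y|$ and $\ln|x|$. The invertible elements of $\mathcal K$ are therefore the nonzero constant multiples of monomials $x^iy^j$. As $x$ and $y$ are nonzero, $x-y$ has this form only if both are constant. This proves part 3.

### 5.2 A way out on product spacetimes

Take a product of surfaces with constant curvatures $K_1\neq K_2$, both nonzero. We construct a polynomial theory that is Einsteinian on it.

Consider first a metric together with an orthogonal splitting $E_1\oplus E_2$ and an adapted orthonormal coframe. Put $V_1=e^0\wedge e^1$ and $V_2=e^2\wedge e^3$, and let $\omega^{ab}$ and $R^{ab}$ be the connection and curvature forms. Define

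$$S=\int K_1\,V_1\wedge(2\,d\omega^{23}-R^{23})+K_2\,V_2\wedge(2\,d\omega^{01}-R^{01})-K_1K_2\,V_1\wedge V_2 .\tag{5.2}$$

This action depends only on the metric and the splitting. We have $R^{23}=d\omega^{23}+\Phi$, where $\Phi=\omega^2{}_I\wedge\omega^{I3}$ is quadratic in the mixed connection forms. These forms vanish on the product. Up to total derivatives, the first variation of the first two terms on the product is thus $K_1K_2\,\delta(V_1\wedge V_2)$, which the third term cancels.

Next, rotate the splitting at fixed metric, with infinitesimal parameter $\pi^{Ii}$. The pair symmetry of the Riemann tensor gives $\delta V_1\wedge R^{23}=V_1\wedge\delta R^{23}$. Up to a total derivative,

$$\delta\big[V_1\wedge(2\,d\omega^{23}-R^{23})\big]=-2\,\delta V_1\wedge\Phi-2\,dV_1\wedge\delta\omega^{23}.$$

Both terms on the right are linear in $\pi$ and quadratic in the mixed connection forms. The same argument applies to the second term of (5.2). Hence, through quadratic order around the product, $S$ does not depend on the perturbation of the splitting.

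We may therefore compute the quadratic action with a coframe that is algebraic in $h$. It has two derivatives, so it is of the form (2.5), with $A=x\Pi_1+y\Pi_2$ by symmetry.

To find $x$ and $y$, rescale the second factor by a function $r^2$ on the first, and let the first factor have variable curvature $K$. The Lagrangian reduces to

$$K_1\big(K_2+|\nabla r|^2\big)+K_2\,r^2K-K_1K_2\,r^2 .$$

In the quadratic action of (2.5), $x$ multiplies $|\nabla\delta r|^2$ and $y$ multiplies $\delta r\,\delta K$, with the relative normalization of GR when $x=y$. So $x:y=K_1:K_2$, and $A$ is invertible.

Finally, we let the metric determine the splitting. Put

$$N=\frac{2\,\mathrm{Ric}-(K_1+K_2)\,1}{K_1-K_2},\qquad \Pi=N\,(N^2)^{-1/2}.$$

The Lagrangian (5.2) is polynomial in $\Pi$, $\nabla\Pi$ and the Riemann tensor. Replacing $\Pi$ by

$$N\Big[1-\tfrac12(N^2-1)+\tfrac38(N^2-1)^2\Big]$$

changes it only at cubic order in the perturbation. The result is a polynomial theory, involving covariant derivatives of the Ricci tensor, which admits the product as a solution and is Einsteinian on it. This completes the proof of the theorem.

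### 5.3 Effective field theory

The obstruction also holds order by order. Let

$$\mathcal L=R-2\Lambda+\sum_{j\geq1}\lambda^j\mathcal L_j ,$$

with arbitrary polynomial $\mathcal L_j$. This class is closed under perturbative polynomial metric redefinitions, so the following statements hold in every such frame.

Suppose that $g=g_{(0)}+\lambda g_{(1)}+\cdots$ solves the field equations through order $\lambda^{k}$, and that $\mathcal O$ is of second order to the same accuracy. The derivation in Section 2 then holds modulo $\lambda^{k+1}$. Let $W$ be the Weyl tensor of $g_{(0)}$.

Assume inductively, for some $j\le k$, that modulo $\lambda^j$ the metric is Einstein and $X$ is a constant multiple of the identity. Write $X\propto1+\lambda^jY+\cdots$, and let $\lambda^jZ$ be the leading traceless Ricci tensor. At order $\lambda^j$, equation (2.6) gives $[\Theta,Z]+\rho_{\Theta\cdot W}(Y)=0$. Equivalently,

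$$\rho_W([\Theta,Y])=[\Theta,\rho_W(Y)+Z].\tag{5.3}$$

This has the form (3.1), so $W=R_p+\sum_\nu R_\nu$ with respect to $Y$.

We now use $\mathrm{Ric}(W)=0$. Suppose that $m=\deg p\geq2$. By (3.2), $\mathrm{Ric}(R_p)=\tilde q(Y)$, where $\tilde q$ has degree $m-1$ and leading coefficient $(m-4)p_m\neq0$. If $n=4$, then $\tilde q(Y)=0$. If $n=3$, then $(Y-\nu_0)\tilde q(Y)=0$. In both cases a nonzero polynomial of degree less than $n$ annihilates $Y$, which is impossible.

So $\deg p\le1$, and $\sum_\nu\mathrm{Ric}(R_\nu)$ is a multiple of the identity. The arguments of Sections 3.2 and 3.3 leave three possibilities:

- $Y$ is a multiple of the identity;
- $W$ is of type N or O;
- $Y$ has two eigenplanes and $W$ is diagonal as in (3.6), hence of type D with real eigenvalues.

In the first case, (5.3) gives $Z=0$ and (2.8) makes $Y$ constant, which completes the induction step.

For a rotating Kerr–(A)dS black hole, $W$ is of type D with non-real eigenvalues on a dense set. Only the first case can occur there, and by continuity it holds everywhere.

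For Schwarzschild–(A)dS with spherically symmetric corrections, we must also exclude the third case. Since $Y$ is a rotationally invariant Codazzi tensor, Section 4.1 shows that its two eigenvalues differ by $c/r$. On the other hand, the traceless part of $Y$ comes from polynomial covariants evaluated on $g$ modulo $\lambda^j$. By Birkhoff's theorem, that metric is Schwarzschild–(A)dS with $\lambda$-dependent parameters. The eigenvalue difference is therefore $r^{-3}$ times a polynomial in $1/r$, which forces $c=0$.

We conclude that *if the perturbation equations of such a black hole are of second order through $\lambda^k$, then through $\lambda^k$ its metric is Einstein and its perturbation equations are those of GR.*

## 6 Conclusions

The no-go result proposed in [4] fails on maximally symmetric vacua [5]. In four dimensions, a no-go theorem does hold on non-Einstein solutions, with no restriction on the number of covariant derivatives. For polynomial Lagrangians the classification is exact: the possible Einsteinian backgrounds are the Einstein spaces and the products of Section 5.2. In particular, the corrected black holes of [5] cannot share the Einsteinian property of their vacuum.

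The theorem constrains the background and its linearized equations, and it does not force the Lagrangian to be that of GR. For example, take four curvature scalars $I_1,\dots,I_4$ and set

$$\Delta=\epsilon^{abcd}\nabla_aI_1\nabla_bI_2\nabla_cI_3\nabla_dI_4 .$$

This invariant vanishes on any metric with a Killing vector. Hence $R-2\Lambda+\lambda\Delta^3$ is Einsteinian on every solution of GR that has one.

The result has three limits. It concerns the order and nondegeneracy of the linearized equations, and does not count the ghosts when higher derivatives are present. It is restricted to vacuum solutions in four dimensions. Finally, we have constructed consistent linear equations on the logarithmic metrics, but have not determined whether some non-polynomial Lagrangian produces them.

## A Decomposition of the curvature tensor

We prove (3.3), working over $\mathbb C$. We use the Segre classification [14]: for a symmetric $X$ in Lorentzian signature, the tangent space is an orthogonal sum of eigenvectors and at most one Jordan block of size greater than one, and non-real eigenvalues are simple.

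**Two-forms commuting with $X$.** Such a form obeys $\omega(Xu,w)=\omega(u,Xw)$, so it vanishes between different generalized eigenspaces. Within one of them, put $N=X-\nu$.

If $u$ or $w$ is an eigenvector, then $\omega(Nu,w)=0$. The same holds if both lie in the Jordan block generated by a vector $e$, because $\omega(N^ie,N^je)$ is both symmetric and antisymmetric in $i,j$. So $\omega$ annihilates the image of $N$, which is the orthogonal complement of $E_\nu$ in that generalized eigenspace. The two-forms commuting with $X$ are therefore exactly

$$\mathfrak c=\bigoplus_\nu\Lambda^2E_\nu .\tag{A.1}$$

**$S$ is a polynomial in $X$.** The pair symmetry of $R$ makes $\operatorname{tr}(U\rho_R(U'))$ symmetric in $U$ and $U'$. By (3.1), $\operatorname{tr}([\Theta',X][\Theta,S])$ is then symmetric in $\Theta$ and $\Theta'$. This gives

$$\operatorname{tr}\big([\Theta,\Theta'][S,X]\big)=0 .$$

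Commutators span the Lorentz algebra, so $[S,X]=0$.

Equation (3.1) also shows that $S$ commutes with $\mathfrak c$. For independent $u,w\in E_\nu$, the condition $[S,u\wedge w]=0$ is the equality of symmetric products $Su\odot w=Sw\odot u$. Hence $S$ acts as a scalar $s_\nu$ on $E_\nu$.

Being symmetric, $S$ also preserves the Jordan block, if there is one. On that block it commutes with a cyclic matrix, so it is a polynomial in $X$ whose value at the eigenvalue is $s_\nu$. Thus $S$ is a polynomial in $X$ on each generalized eigenspace. By the Chinese remainder theorem, $S=p(X)$ with $\deg p<n$.

**The remainder.** Let $\tilde R=R-R_p$. By (3.1) and (3.2), $\rho_{\tilde R}([\Theta,X])=0$ for all $\Theta$. Pairing this with an arbitrary $U$ shows that $X$ commutes with $\rho_{\tilde R}(U)$. For $U=u\otimes u$ this reads

$$\tilde R(u,Xv,u,w)=\tilde R(u,v,u,Xw).\tag{A.2}$$

Setting $w=u$ gives $\tilde R(u,v,u,Xu)=0$. Polarizing this identity in $u$, we get

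$$\tilde R(w,v,u,Xu)+\tilde R(u,v,w,Xu)+\tilde R(u,v,u,Xw)=0 .$$

The last term is symmetric in $v$ and $w$, by (A.2). Antisymmetrizing in $v,w$ and using the first Bianchi identity gives $3\tilde R(w,v,u,Xu)=0$. Hence every two-form $\tilde R(w,v,\cdot,\cdot)$ commutes with $X$.

By (A.1) and pair symmetry, $\tilde R\in\mathrm{Sym}^2\mathfrak c$. Now take $v,w$ in one generalized eigenspace and $u,z$ in another. The Bianchi identity gives

$$\tilde R(v,w,u,z)=-\tilde R(w,u,v,z)-\tilde R(u,v,w,z)=0 .$$

There are thus no cross terms between different eigenvalues, and $\tilde R=\sum_\nu R_\nu$.
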